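\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title{How Many Degrees of Freedom?\\ Optimal Heteroskedasticity-Robust Inference}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Small-sample corrections for robust t-tests obtain their degrees of freedom by matching moments. We determine the largest number that any test can have if it must keep its level, in finite samples, under all patterns of normal error variances. In every design, no such test is more powerful under homoskedasticity than a t-test with $\tilde n$ degrees of freedom, up to $O(\tilde n^{-3/2})$. Here $\tilde n$ is the partial-leverage-adjusted sample size of Kranz (2024). If all leverages are at most some constant smaller than one half, the sharp bound for invariant tests is an explicit number $\nu_*\le\tilde n$, for any number of regressors. We construct a test that is valid in finite samples and attains this bound up to $O(\nu_*^{-3/2})$. The Bell--McCaffrey and partial-leverage rules thus give the optimal degrees of freedom when leverages are small, and can overstate them otherwise.
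\end{abstract}

\section{Motivation and Main Insights}

A robust t-test needs a standard error and a number of degrees of freedom. For the latter there are several competing rules. Software usually takes $n-K$, for $n$ observations and $K$ regressors. Bell and McCaffrey (2002) and Imbens and Koles\'ar (2016) match two moments of the HC2 variance estimator, and Hansen (2025) does the same for a jackknife. Kranz (2024) proposes $\tilde n-1$, where $\tilde n$ is the inverse Herfindahl index of the partial leverages. In Monte Carlo experiments built on 608 published regressions, he finds that such customized rules work best, and that severe over-rejection is confined to very small $\tilde n$.

These rules do not guarantee the level of the test, and no optimality theory ranks them. How many degrees of freedom does a regression coefficient really have? Is the concentration of partial leverages only a useful diagnostic, or does it limit every conceivable test? And how much more must one pay for a guaranteed level?

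To answer these questions we need a definition that does not refer to a particular statistic. Call a test \textit{valid} if its level holds, at the given sample size, for independent normal errors with arbitrary variances. Now evaluate its power when the errors happen to be homoskedastic. A researcher who knew this would obtain the power $\pi_{n-K}$ of the classical t-test. A valid test must give up some of it. We measure the loss by the degrees of freedom of the t-test that has the same power.

Our main result identifies this number. Let $p$ be the vector of partial leverages, let $M$ be the identity minus the hat matrix, and let $\circ$ denote the entrywise product. If all leverages are at most $h_0<1/2$, then
\begin{equation}
\sup_{\text{valid invariant tests}}\text{power}=\pi_{\nu_*}+O(\nu_*^{-3/2}),
\qquad
\nu_*=\frac{1}{p^\top(M\circ M)^{-1}p}.\label{eq:main}
\end{equation}
Invariance only means that adding a linear combination of the controls to the outcome does not change the decision. The error bound is uniform over designs. It restricts neither $K$ nor the distribution of partial leverages. Degrees of freedom affect power at order $1/\nu_*$, so (\ref{eq:main}) is precise enough to determine them. Three insights follow.

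First, $\tilde n$ is an information bound. In every design, and without invariance, no valid test has more than $\tilde n$ degrees of freedom in this sense. This includes bootstrap tests, randomization tests and tests not based on OLS.

Second, a finite-sample guarantee costs nothing further at this order. The test that attains (\ref{eq:main}) is valid under arbitrarily extreme heteroskedasticity. When leverages are small, it nevertheless has the same power as the approximate tests HC2-BM and HC2-PL, which combine HC2 with the Bell--McCaffrey and the partial-leverage rule.

Third, ordinary leverages enter through an ordering: $\nu_*\le\nu_{BM}\le\tilde n$, where $\nu_{BM}$ is the Bell--McCaffrey number. Table \ref{tab:ex} shows that the gaps can be large. In its third design, both rules claim precision that no valid invariant test can deliver.

\begin{table}[h]
\caption{\label{tab:ex}Conventional and optimal degrees of freedom}
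\medskip
\begin{centering}
\begin{tabular}{lcccc}
\hline\hline
Design and coefficient & $n-K$ & $\tilde n$ & $\nu_{BM}$ & $\nu_*$\\
\hline
$n_1\ge3$ treated units, very many controls & $\infty$ & $n_1$ & $n_1-1$ & $n_1-1$\\
$J$ cells of size 3, average of the cell means & $2J$ & $3J$ & $2J$ & $2J$\\
$J$ units with fixed effects, regressor $(1,-1,0)$ & $2J-1$ & $2J$ & $1.6J$ & $J$\\
\hline
\end{tabular}\par
\end{centering}
\medskip
{\small\textit{Note:} The first row is a limit as the control group grows. The last two entries of the third row hold up to $O(1)$. Appendix D has the calculations.}
\end{table}

How does this compare with existing guarantees? Hansen (2025) bounds the coverage of his jackknife interval by the Cauchy distribution, which calls for a critical value of 12.7 at the 5\% level. P\"otscher and Preinerstorfer (2023) establish the existence of smallest size-controlling critical values for the usual statistics and compute them numerically. A constant critical value must serve the worst variance pattern, however. In the second design of Table \ref{tab:ex} it is at least 4.30 for HC2, however large $J$ is. The resulting interval is asymptotically at least 2.19 times as long as ours, whose critical value depends on the residuals.\footnote{Finite-sample results for group means include Bakirov and Sz\'ekely (2005), Ibragimov and M\"uller (2016) and Taraldsen (2026).}

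Several ingredients are known. The unbiased variance estimator that we use goes back to Hartley, Rao and Kiefer (1969). Cattaneo, Jansson and Newey (2018) prove asymptotic validity with many regressors under the same leverage threshold of one half. Dobriban, Su, Yang and Zhang (2018) derive $\nu_*$ as the Satterthwaite degrees of freedom of this estimator and propose it as a heuristic. Rothenberg (1988) and Kauermann and Carroll (2001) expand the size, power or coverage of particular robust procedures. Estimating the correction term is the idea of Welch (1947), and higher-order optimality for two samples is studied by Pfanzagl (1974). Our comparison of tests follows Hodges and Lehmann (1970), and our bound uses a least favorable null as in Lehmann and Stein (1948) and Elliott, M\"uller and Watson (2015). To our knowledge, the bound over all tests in general designs and its attainment by a test valid in finite samples are both new.

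Section 2 states the results and Section 3 concludes. The appendices contain all proofs.

\section{Mathematical Background and Main Results}

Consider the model
\begin{equation}
y=X\beta+\varepsilon,\qquad\varepsilon\sim N(0,\Sigma),\qquad\Sigma=\diag(\sigma_1^2,\dots,\sigma_n^2),
\end{equation}
with $\sigma_i>0$ and a fixed $n\times K$ matrix $X$ of rank $K$. We test $\beta_k=0$ at a level $\alpha\in(0,1)$. Let $z$ be the two-sided normal critical value and $\phi$ the standard normal density.

Let $Z$ contain the other columns of $X$, let $\tilde x$ be the residual from regressing $x_k$ on $Z$, and put $u=\tilde x/\|\tilde x\|$. Then $X\beta=\theta u+Z\gamma$ for $\theta=\|\tilde x\|\beta_k$ and some nuisance vector $\gamma$. The partial leverages are $p_i=u_i^2$, and we write
\[
\bar p=\max_ip_i,\qquad\tilde n=\Big(\sum_ip_i^2\Big)^{-1}.
\]
Let $M=I-X(X^\top X)^{-1}X^\top$. Its diagonal entries are $m_i=1-h_i$, where $h_i$ is the leverage. The OLS residuals are $e=My$. The rescaled estimator $S=u^\top y=\|\tilde x\|\hat\beta_k$ has mean $\theta$ and variance $\sum_ip_i\sigma_i^2$.

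A possibly randomized test $\psi$ is \textit{valid} if $\E\psi\le\alpha$ for $\theta=0$, all $\gamma$ and all $\Sigma$.\footnote{By conditioning, a valid test also keeps its level when the $\sigma_i$ are random and independent of the standardized errors. This covers independent Student, Laplace and logistic errors with arbitrary scales.} It is \textit{invariant} if $\psi(y+Zc)=\psi(y)$ for all $c$. For given $\gamma$ and $\Sigma=\sigma^2I$, its power $\Pi_\psi(\delta)$ is the average of its rejection probabilities at $\theta=\delta\sigma$ and $\theta=-\delta\sigma$. All statements about power hold for every $\gamma$ and $\sigma$.

Let $\pi_\nu(\delta)$ be the power of the two-sided t-test with $\nu$ degrees of freedom and noncentrality $\delta$. It satisfies
\begin{equation}
\pi_\nu(\delta)=\pi_\infty(\delta)-\frac{\ell(\delta)}{\nu}+O(\nu^{-3/2}),\qquad
\ell(\delta)=\frac{z^2\delta}{4}\big(\phi(z-\delta)-\phi(z+\delta)\big).\label{eq:pinu}
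\end{equation}

Put $A=M\circ M$, so that $\E e_i^2=\sum_jA_{ij}\sigma_j^2$. If all leverages are below $1/2$, then $A$ is invertible, and we define
\begin{equation}
b=A^{-1}p,\qquad\hat V=\sum_ib_ie_i^2,\qquad\nu_*=\frac1{p^\top b}.
\end{equation}
The estimator $\hat V$ is unbiased for $\Var(S)$ under every $\Sigma$. For $\Sigma=I$ its variance is $2/\nu_*$.

\subsection*{An upper bound on the degrees of freedom}

\begin{thm}\label{thm:bound}
Let $\delta>0$.
\begin{enumerate}
\item[(a)] In every design, every valid test satisfies
\[
\Pi_\psi(\delta)\le\pi_{\tilde n}(\delta)+C\tilde n^{-3/2},
\]
where $C$ depends only on $\alpha$ and $\delta$.
\item[(b)] If $\max_ih_i\le h_0<1/2$, every valid invariant test satisfies
\[
\Pi_\psi(\delta)\le\pi_{\nu_*}(\delta)+C\nu_*^{-3/2},
\]
where $C$ depends only on $\alpha$, $\delta$ and $h_0$.
\end{enumerate}
\end{thm}

The proof uses the level of the test at just one variance pattern. With $\tau=z\delta\tanh(z\delta)$, this is $\sigma_i^2=\sigma^2(1+\tau p_i)$ in part (a) and $\sigma_i^2=\sigma^2(1+\tau b_i)$ in part (b). These patterns raise $\Var(S)$ in the way that is hardest to detect, and they approach homoskedasticity as $\tilde n$ grows. The bounds therefore also apply to researchers who only want protection against mild heteroskedasticity.

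\subsection*{A valid test that attains the bound}

The difficulty in attaining the bound is that the right critical value depends on $n$ unknown variances, none of which can be estimated consistently. We estimate the linear part of this dependence without bias. We dominate the nonlinear part by a multiple of the excess kurtosis of the residuals, which has a negligible effect under homoskedasticity.

Let $B=M\diag(b)M$, let $\omega$ be the diagonal of $B^2$, and define
\[
\tilde b=A^{-1}\omega,\qquad\hat W=\sum_i\tilde b_ie_i^2.
\]
Let $\tilde A=2\diag(m_i^2)-A$ be the matrix $A$ with the signs of its off-diagonal entries reversed. Let $q$ be the vector $\tilde A^{-1}(p+\omega/\bar p)$, rescaled to sum to one. Its entries are nonnegative. With the standardized squared residuals $r_i=e_i^2/m_i$, put
\begin{equation}
\bar V=\sum_iq_ir_i,\qquad N=\bar p\sum_iq_ir_i^2,\qquad\hat F=N/3-\bar p\,\bar V^2.
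\end{equation}
Thus $\hat F$ is proportional to a weighted excess kurtosis. For $\kappa=z^2(z^2+1)/2$ and a constant $\Lambda\ge1$, define
\begin{align}
R_0&=z^2\hat V+\kappa\Big(2\hat W-\frac{\hat V}{\nu_*}\Big)+\frac{\Lambda\hat F}{\max(\hat V,\sqrt N)}+\frac{\Lambda^3\hat V}{\nu_*^{3/2}},\label{eq:R0}\\
R&=\max\big(R_0,\Lambda^4\sqrt N\big).\label{eq:R}
\end{align}
The test $\psi_\Lambda$ rejects if $S^2>R$. The corresponding interval is $\hat\beta_k\pm\sqrt R/\|\tilde x\|$.

The second term in (\ref{eq:R0}) is an estimated Student correction, the third is the kurtosis term, and the fourth absorbs higher-order errors. The floor in (\ref{eq:R}) protects the level when a few observations dominate, so that no expansion applies.

\begin{thm}\label{thm:test}
Fix $\alpha\in(0,1)$ and $h_0<1/2$. There is a constant $\Lambda_0=\Lambda_0(\alpha,h_0)$ such that the following holds for all $n$, all $K$ and all designs with $\max_ih_i\le h_0$.
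\begin{enumerate}
\item[(a)] If $\Lambda\ge\Lambda_0$, then $\psi_\Lambda$ is valid.
\item[(b)] For $\Sigma=\sigma^2I$, uniformly in $\delta$,
\[
\Pi_{\psi_\Lambda}(\delta)=\pi_{\nu_*}(\delta)+O(\nu_*^{-3/2}),\qquad
\E\sqrt R=z\sigma\Big(1+\frac{z^2}{4\nu_*}+O(\nu_*^{-3/2})\Big).
\]
\item[(c)] If $\max_i\sigma_i^2\le L\min_i\sigma_i^2$, the null rejection probability is $\alpha+O(\bar p)$, and $\E\sqrt R=z\sqrt{\Var(S)}\,(1+O(\bar p))$.
\end{enumerate}
The constants in (b) and (c) depend only on $\alpha$, $h_0$, an upper bound on $\Lambda$ and, in (c), on $L$.
\end{thm}

Part (c) shows that the test does not buy its performance under homoskedasticity with a large loss elsewhere. Under bounded heteroskedasticity, its interval is about as short as the OLS interval with known variance.\footnote{For a given design one may use any valid $\Lambda\in[1,\Lambda_0]$, calibrated in the way P\"otscher and Preinerstorfer (2023) calibrate critical values. Parts (b) and (c) continue to apply.}

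Theorems \ref{thm:bound} and \ref{thm:test} together prove (\ref{eq:main}). They also identify the shortest valid confidence interval. Call an interval $\mathcal I$ \textit{equivariant} if $\mathcal I(y+Xc)=\mathcal I(y)+c_k$ for all $c$.

\begin{cor}\label{cor:length}
Consider designs with $\max_ih_i\le h_0<1/2$ and $\tilde n\to\infty$. Among equivariant intervals with coverage at least $1-\alpha$ for all $\Sigma$, the smallest expected length under $\Sigma=\sigma^2I$ is
\[
\frac{2z\sigma}{\|\tilde x\|}\Big(1+\frac{z^2}{4\nu_*}+o(1/\nu_*)\Big).
\]
\end{cor}

Homoskedasticity plays no special role here. Dividing each observation by a given positive number maps the model into itself. The results therefore describe the best performance at any prespecified variance pattern, with leverages computed from the reweighted regression.

\subsection*{The role of leverages and partial leverages}

HC2 estimates $\Var(S)$ by $\sum_iw_ie_i^2$ with $w_i=p_i/m_i$, and the Bell--McCaffrey rule is $\nu_{BM}=1/(w^\top Aw)$.

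\begin{prop}\label{prop:order}
Let $\max_ih_i\le h_0<1/2$.
\begin{enumerate}
\item[(a)] We have
\[
(1-h_0)(1-2h_0)\,\tilde n\le\nu_*\le\nu_{BM}\le\tilde n.
\]
Moreover, $\nu_*=\nu_{BM}$ if and only if HC2 is unbiased for every $\Sigma$.
\item[(b)] HC2-BM has power $\pi_{\nu_{BM}}(\delta)+O(\nu_*^{-3/2})$. If $\max_ih_i\to0$, then HC2-BM, HC2-PL and $\psi_\Lambda$ with fixed $\Lambda$ all have power $\pi_{\tilde n}(\delta)+o(1/\tilde n)$.
\end{enumerate}
\end{prop}

With small leverages, partial leverages alone thus determine the optimal power, and the bound of Theorem \ref{thm:bound}(a) is sharp among all valid tests. If instead $\nu_{BM}/\nu_*$ stays away from one as $\tilde n$ grows, HC2-BM eventually exceeds the bound of Theorem \ref{thm:bound}(b). It must then over-reject at a nearly homoskedastic variance pattern.

The threshold of one half is not an artifact of the proof. For every $h_0>1/2$, Appendix B gives designs with $\max_ih_i\le h_0$ and $\tilde n\to\infty$ in which all valid invariant tests stay a fixed distance below $\pi_\infty(\delta)$. One common source of high leverage is harmless, however. A control dummy for a single observation can be removed together with that observation. A control dummy for two observations can be removed by replacing them with their difference, divided by $\sqrt2$. Invariant tests depend only on the reduced data, and the leverage condition is needed only there.

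\section{Concluding Remarks}

Our results give a reason to report $\tilde n$ with each coefficient: it bounds the degrees of freedom of any valid analysis. When leverages are small, there is no power to be gained at order $1/\tilde n$ by searching for a valid improvement on HC2-PL or HC2-BM. With many controls, $\nu_*$ is the relevant number, and computing it requires solving one diagonally dominant linear system.

Theorem \ref{thm:bound}(a) extends to tests that are valid under arbitrary covariances within clusters. If $P_j$ is the sum of the partial leverages in cluster $j$, the bound holds with $\tilde n$ replaced by $\tilde G=(\sum_jP_j^2)^{-1}$; see Appendix B. This is the adjusted number of clusters in Kranz (2024), a close relative of the effective number of clusters of Carter, Schnepel and Steigerwald (2017). We have not shown that the cluster bound can be attained.

Two further limits should be kept in mind. The upper bounds carry over to any error model containing the normal one, but the guarantee for our test covers only normal errors and their scale mixtures. Also, we have not computed $\Lambda_0$ or the constants in the error terms. The test is valid for every $\nu_*$, but it may be very conservative when $\nu_*$ is small or moderate. Its role here is to prove that the bound is sharp. Tuning it for routine use is a separate task.

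\section*{Bibliography}
\begin{itemize}
\item Bakirov, N. K., \& Sz\'ekely, G. J. (2005). ``Student's t-test for Gaussian scale mixtures''. Zapiski Nauchnyh Seminarov POMI, 328, 5--19.
\item Bell, R. M., \& McCaffrey, D. F. (2002). ``Bias reduction in standard errors for linear regression with multi-stage samples''. Survey Methodology, 28, 169--182.
\item Carter, A. V., Schnepel, K. T., \& Steigerwald, D. G. (2017). ``Asymptotic behavior of a t-test robust to cluster heterogeneity''. Review of Economics and Statistics, 99, 698--709.
\item Cattaneo, M. D., Jansson, M., \& Newey, W. K. (2018). ``Inference in linear regression models with many covariates and heteroscedasticity''. Journal of the American Statistical Association, 113, 1350--1361.
\item Dobriban, E., Su, W. J., Yang, Y., \& Zhang, Z. (2018). ``Robust inference under heteroskedasticity via the Hadamard estimator''. arXiv:1807.00347, revised version.
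\item Elliott, G., M\"uller, U. K., \& Watson, M. W. (2015). ``Nearly optimal tests when a nuisance parameter is present under the null hypothesis''. Econometrica, 83, 771--811.
\item Hansen, B. E. (2025). ``Jackknife standard errors for clustered regression''. Review of Economic Studies, forthcoming.
\item Hartley, H. O., Rao, J. N. K., \& Kiefer, G. (1969). ``Variance estimation with one unit per stratum''. Journal of the American Statistical Association, 64, 841--851.
\item Hodges, J. L., \& Lehmann, E. L. (1970). ``Deficiency''. Annals of Mathematical Statistics, 41, 783--801.
\item Ibragimov, R., \& M\"uller, U. K. (2016). ``Inference with few heterogeneous clusters''. Review of Economics and Statistics, 98, 83--96.
\item Imbens, G. W., \& Koles\'ar, M. (2016). ``Robust standard errors in small samples: Some practical advice''. Review of Economics and Statistics, 98, 701--712.
\item Janson, S. (1997). ``Gaussian Hilbert Spaces''. Cambridge University Press.
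\item Kauermann, G., \& Carroll, R. J. (2001). ``A note on the efficiency of sandwich covariance matrix estimation''. Journal of the American Statistical Association, 96, 1387--1396.
\item Kranz, S. (2024). ``From replications to revelations: Heteroskedasticity-robust inference''. arXiv:2411.14763.
\item Lehmann, E. L., \& Stein, C. (1948). ``Most powerful tests of composite hypotheses. I. Normal distributions''. Annals of Mathematical Statistics, 19, 495--516.
\item Pfanzagl, J. (1974). ``On the Behrens--Fisher problem''. Biometrika, 61, 39--47.
\item P\"otscher, B. M., \& Preinerstorfer, D. (2023). ``Valid heteroskedasticity robust testing''. Econometric Theory; arXiv:2104.12597.
\item Pratt, J. W. (1961). ``Length of confidence intervals''. Journal of the American Statistical Association, 56, 549--567.
\item Rothenberg, T. J. (1988). ``Approximate power functions for some robust tests of regression coefficients''. Econometrica, 56, 997--1019.
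\item Taraldsen, G. (2026). ``Validity of the Behrens--Fisher solution''. arXiv:2611.06987.
\item Welch, B. L. (1947). ``The generalization of `Student's' problem when several different population variances are involved''. Biometrika, 34, 28--35.
\end{itemize}

\section*{Appendix A: Preliminaries}

Constants hidden in $\lesssim$, $\gtrsim$, $\asymp$ and $O(\cdot)$ depend only on $\alpha$ and $h_0$, unless stated otherwise. Inequalities between vectors are entrywise, and $\|\cdot\|_F$ is the Frobenius norm.

\subsection*{Gaussian polynomials}

Let $S\sim N(0,1)$ be independent of a Gaussian vector $w$, and let $P(S,w)$ be a polynomial of degree at most four. Define the random variable
\[
|P|_*=\max_{|x|\le z+1}\big(|P(x,w)|+|\partial_xP(x,w)|\big).
\]
For each $j\ge1$ there is a constant $C_j$, independent of the dimension, such that
\begin{equation}
\|P\|_{L^j}+\big\||P|_*\big\|_{L^j}\le C_j\|P\|_{L^2}.\label{eq:hyper}
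\end{equation}
The bound on $\|P\|_{L^j}$ is Gaussian hypercontractivity (Janson, 1997, Chapter 5). The other bound follows because all norms on univariate polynomials of degree at most four are equivalent, which gives $|P|_*^j\le C\int|P(x,w)|^j\phi(x)\,dx$.

\subsection*{Student's power function}

Let $G_\delta(v)=\Pr((S+\delta)^2>v)$. Let $G$ be either $G_\delta$ or the square root. Then $G$ is smooth near $z^2$ and grows at most linearly, uniformly in $\delta$. Hence, for any random variable $R\ge0$,
\begin{equation}
\E G(R)=G(z^2)+G'(z^2)\E(R-z^2)+\tfrac12G''(z^2)\E(R-z^2)^2+O(\E|R-z^2|^3).\label{eq:taylor}
\end{equation}
Suppose that
\begin{equation}
\E(R-z^2)=\frac\kappa\nu+O(\nu^{-3/2}),\quad\E(R-z^2)^2=\frac{2z^4}\nu+O(\nu^{-3/2}),\quad\E|R-z^2|^3=O(\nu^{-3/2}).\label{eq:mom}
\end{equation}
Differentiation gives $\kappa G_\delta'(z^2)+z^4G_\delta''(z^2)=-\ell(\delta)$, so
\begin{equation}
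\E G_\delta(R)=\pi_\infty(\delta)-\frac{\ell(\delta)}\nu+O(\nu^{-3/2}),\qquad\E\sqrt R=z+\frac{z^3}{4\nu}+O(\nu^{-3/2}).\label{eq:conseq}
\end{equation}
The Student critical value satisfies $t_\nu^2=z^2+\kappa/\nu+O(\nu^{-2})$. Therefore $R=t_\nu^2\chi^2_\nu/\nu$ obeys (\ref{eq:mom}), which proves (\ref{eq:pinu}).

\subsection*{The weights}

From now on we write $\nu$ for $\nu_*$.

\begin{lem}\label{lem:weights}
Let $\max_ih_i\le h_0<1/2$. Then $A$ and $\tilde A$ are invertible, Proposition \ref{prop:order}(a) holds, and $1/\nu\lesssim\bar p\le\nu^{-1/2}$. Furthermore, $q\ge0$ and
\begin{equation}
p_i+|b_i|\lesssim q_i,\quad\omega_i+|\tilde b_i|\lesssim\bar pq_i,\quad q_i\lesssim\bar p,\quad\sum_iq_i^2\lesssim\frac1\nu,\quad Aq\le2q.\label{eq:q}
\end{equation}
For every $v\in\mathbb R^n$,
\begin{equation}
\sum_iq_i\Big(\frac{(Av)_i}{m_i}\Big)^2\asymp\sum_iq_iv_i^2.\label{eq:equiv}
\end{equation}
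\end{lem}

\begin{proof}
Since $M$ is a projection, the row sums of $A$ are $m_i$. Hence
\[
A=\diag(m_i^2)(I+T),\qquad\tilde A=\diag(m_i^2)(I-T),
\]
where $T$ has nonnegative entries, zero diagonal and row sums $h_i/m_i\le t_0:=h_0/(1-h_0)<1$. The Neumann series shows that both matrices are invertible, that $|A^{-1}|\le\tilde A^{-1}$ entrywise, and that $\tilde A^{-1}v\ge v$ for $v\ge0$. The row sums of $\tilde A$ are $m_i(1-2h_i)\ge\gamma_0:=(1-h_0)(1-2h_0)$. By symmetry, both inverses have operator norm at most $1/\gamma_0$ on $\ell^1$, $\ell^2$ and $\ell^\infty$. In particular, $1/\nu\le1/(\gamma_0\tilde n)$.

The matrix $A$ is positive definite by the Schur product theorem, and $\diag(m_i)-A$ is a graph Laplacian. With $w_i=p_i/m_i$ we obtain
\[
\sum_ip_i^2\le w^\top Aw\le\sum_i\frac{p_i^2}{m_i}\le p^\top A^{-1}p,
\]
where the first step drops the off-diagonal entries of $A$. This is the ordering in Proposition \ref{prop:order}(a). Equality in the middle step forces $Aw=p$, and $Aw=p$ gives $\nu=\nu_{BM}$. The equation $Aw=p$ says that HC2 is unbiased for every $\Sigma$. The bounds on $\bar p$ follow from $\bar p^2\le1/\tilde n\le\bar p$.

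Next, $\sum_i\omega_i=\tr B^2=b^\top Ab=1/\nu$. Also $0\le\omega\le A(b\circ b)$, because $B^2\preceq M\diag(b)^2M$. Thus
\[
\|\omega\|_1\lesssim\bar p,\qquad\|\omega\|_\infty\lesssim\bar p^2,\qquad\|\omega\|_2\lesssim\bar p\|p\|_2.
\]
So $\tilde q=\tilde A^{-1}(p+\omega/\bar p)$ satisfies $1\le\|\tilde q\|_1\lesssim1$, $\|\tilde q\|_\infty\lesssim\bar p$ and $\|\tilde q\|_2\lesssim\|p\|_2$. It dominates $p$, $|b|$, $\omega/\bar p$ and $|\tilde b|/\bar p$. Finally, $\tilde Aq\ge0$ means that
\begin{equation}
\sum_{j\ne i}M_{ij}^2q_j\le m_i^2q_i.\label{eq:super}
\end{equation}
This proves (\ref{eq:q}).

For (\ref{eq:equiv}), let $\|v\|_q^2=\sum_im_i^2q_iv_i^2$. By the Cauchy--Schwarz inequality and (\ref{eq:super}),
\[
\|Tv\|_q^2\le t_0\sum_jv_j^2\sum_{i\ne j}q_iM_{ij}^2\le t_0\|v\|_q^2.
\]
The left side of (\ref{eq:equiv}) equals $\|(I+T)v\|_q^2$, and $1/2\le m_i\le1$.
\end{proof}

\section*{Appendix B: Proof of the Power Bound}

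In this appendix constants may also depend on $\delta$. Recall that $\tau=z\delta\tanh(z\delta)$.

\begin{prop}\label{prop:two}
Let $(S,w)$ be a Gaussian vector of any dimension, with $S$ scalar. Under $P_\pm$ it has mean $(\pm\delta,0)$ and covariance $I$. Under $P_0$ it has mean zero and covariance $I+\tau E$, where
\[
E=\begin{pmatrix}a&g^\top\\ g&B\end{pmatrix},\qquad\eta=\|E\|_F.
\]
There are $c,C>0$, depending only on $\alpha$ and $\delta$, such that for $\eta\le c$ every test with $\E_0\psi\le\alpha$ satisfies
\[
\tfrac12(\E_+\psi+\E_-\psi)\le\pi_\infty(\delta)-\ell(\delta)(2a-\tr B^2)+C(\eta^3+a^2+\|g\|^2).
\]
\end{prop}

\begin{proof}
Expectations without a subscript refer to the standard normal law of $(S,w)$. Relative to this law, the average alternative has density $L_1(S)=e^{-\delta^2/2}\cosh(\delta S)$. Let $1+Y$ be the density of $P_0$. Put $\lambda=L_1(z)$ and $f(x)=L_1(x)/\lambda-1$. Then $f(x)$ has the sign of $|x|-z$, and
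\begin{equation}
\tau=zf'(z),\qquad\lambda\phi(z)z\tau=2\ell(\delta).\label{eq:ident}
\end{equation}
By the Neyman--Pearson argument, the average power is at most $\lambda\alpha+\lambda\E(f(S)-Y)_+$.

Write $(v-t)_+=(v-t)1\{v>0\}+\Gamma(v,t)$, where $\Gamma(v,t)=(t-v)_+$ for $v>0$ and $\Gamma(v,t)=(v-t)_+$ for $v\le0$. The function $\Gamma$ is 1-Lipschitz in $t$, and
\[
0\le\Gamma(v,t)\le|t|\,1\{|v|\le|t|\},\qquad\int\Gamma(v,t)\,dv=t^2/2.
\]
The power bound becomes
\begin{equation}
\pi_\infty(\delta)-\lambda\big(P_0(|S|>z)-\alpha\big)+\lambda\E\Gamma(f(S),Y).\label{eq:np}
\end{equation}
Since $P_0(|S|>z)=\alpha+z\phi(z)\tau a+O(a^2)$, the second term is $-2\ell(\delta)a+O(a^2)$.

It remains to bound the last term. The log density $l=\log(1+Y)$ is a quadratic polynomial. Expanding $(I+\tau E)^{-1}$ and the determinant gives
\begin{equation}
l=\frac\tau2\big(a(S^2-1)+2Sg^\top w+w^\top Bw-\tr B\big)+l_2,\qquad\|l_2\|_{L^2}\lesssim\eta^2.\label{eq:l}
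\end{equation}
In particular $\|l\|_{L^2}\lesssim\eta$, and the formula for the Laplace transform of a Gaussian quadratic form gives $\E e^{2|l|}\lesssim1$ for small $\eta$. So $P=l+l^2/2$ satisfies $\E|Y-P|\lesssim\eta^3$. We may therefore replace $Y$ by $P$ at a cost of $O(\eta^3)$.

On $|S|>z+1$ the function $f$ is bounded away from zero. There $\Gamma(f(S),P)\lesssim|P|^3$, which contributes $O(\eta^3)$.

Now fix $w$, suppress it in the notation, and put $s=|P|_*$. We claim that
\begin{equation}
\int_{|x|\le z+1}\Gamma(f(x),P(x))\phi(x)\,dx=\frac{\phi(z)}{f'(z)}\cdot\frac{P(z)^2+P(-z)^2}2+O(s^3).\label{eq:local}
\end{equation}
This is trivial if $s$ exceeds a small constant. Otherwise the integrand vanishes outside intervals of length $O(s)$ around $\pm z$. On these intervals $P(x)=P(\pm z)+O(s^2)$, so freezing $P$ at $\pm z$ costs $O(s^3)$. Substituting $v=f(x)$ and using $\phi(x)/|f'(x)|=\phi(z)/f'(z)+O(s)$ gives (\ref{eq:local}).

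By (\ref{eq:hyper}) and (\ref{eq:l}), we have $\E s^3\lesssim\eta^3$ and
\[
\E P(\pm z)^2=\frac{\tau^2}2\tr B^2+O(a^2+\|g\|^2+\eta^3).
\]
By (\ref{eq:ident}), the last term of (\ref{eq:np}) is thus $\ell(\delta)\tr B^2+O(a^2+\|g\|^2+\eta^3)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
By enlarging $C$, we may assume that $\tilde n$ is large. We use the null $\theta=0$, $\Sigma=\sigma^2(I+\tau D)$, with the same $\gamma$ as under the alternative.

(a) Take $D=\diag(p)$. Express $(y-Z\gamma)/\sigma$ in an orthonormal basis whose first vector is $u$. Then $E$ is $D$ in this basis, and
\[
a=\eta^2=1/\tilde n,\qquad\tr B^2\le1/\tilde n,\qquad\|g\|^2\le\|Du\|^2=\sum_ip_i^3\le\tilde n^{-3/2}.
\]
Proposition \ref{prop:two} and (\ref{eq:pinu}) give the claim.

(b) Take $D=\diag(b)$. This gives positive variances, because $\|b\|_\infty\lesssim\nu^{-1/2}$. An invariant test is a function of $(S,e)$, so we apply Proposition \ref{prop:two} on the span of $u$ and the columns of $M$. Here $B=MDM$ and $g=MDu$. Thus
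\[
a=\tr B^2=1/\nu,\qquad\|g\|^2\le\bar p\|b\|^2\lesssim\nu^{-3/2},\qquad\eta^2\lesssim1/\nu,
\]
and the claim follows in the same way.
\end{proof}

\textit{Clusters.} Let $u_{[j]}$ be $u$ with all entries outside cluster $j$ set to zero, and take $D=\sum_ju_{[j]}u_{[j]}^\top$ in the proof of (a). This is an admissible within-cluster covariance. It has $a=\eta^2=1/\tilde G$ and $\|g\|^2\le\sum_jP_j^3\le\tilde G^{-3/2}$, which proves the bound stated in Section 3.

\textit{Leverages above one half.} Take $J$ pairs of observations. Each pair has its own regressor, with entries $(\cos\vartheta,\sin\vartheta)$ on the pair and zero elsewhere, where $0<\vartheta<\pi/4$. Reparametrize so that $\beta_k$ is the average of the $J$ coefficients. The largest leverage is $\cos^2\vartheta$, which can be arbitrarily close to $1/2$, and $\tilde n\ge J$. Let $D$ equal $t\diag(\cos^2\vartheta,-\sin^2\vartheta)$ on each pair. Then $MDM=0$, $a=t\cos2\vartheta$ and $\|g\|=t\sin\vartheta\cos\vartheta$. By Proposition \ref{prop:two}, every valid invariant test has power at most $\pi_\infty(\delta)-2\ell(\delta)t\cos2\vartheta+Ct^2$. For a small fixed $t>0$ this stays below $\pi_\infty(\delta)$, uniformly in $J$.

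\section*{Appendix C: Proof of Finite-Sample Validity}

We work under the null hypothesis with an arbitrary $\Sigma$. The test is scale invariant, so we normalize $\sum_ip_i\sigma_i^2=1$. Then $S\sim N(0,1)$ and $\E\hat V=1$. Define
\[
d_i=\sigma_i^2-1,\qquad F=\bar p\sum_iq_id_i^2,\qquad\varrho=(1/\nu+F)^{1/2},\qquad\zeta=\varrho^2+(\varrho F)^{1/2}.
\]
We will often use $\bar p\le\varrho$ and $F\le\varrho^2$. Hidden constants in this appendix depend neither on $\Sigma$ nor on $\Lambda$.

Let $\Delta=\diag(d)$ and $Q=\diag(q)$. The residuals have covariance $\Omega=M\Sigma M$, and their covariance with $S$ is $g=M\Sigma u=M\Delta u$. Thus $e=w+gS$ with $w$ independent of $S$. For a function $P$ of the residuals, write $P(x)$ for its value at $w+gx$, and $\partial P$ for its derivative in the direction $g$. If $P$ is an even polynomial of degree at most four, then
\begin{equation}
\E P(x)=\E P+\frac{x^2-1}2\,\E\partial^2P+\frac{x^4-6x^2+3}{24}\,\partial^4P.\label{eq:herm}
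\end{equation}
This is the Hermite expansion of $\E[P\mid S=x]$, with coefficients obtained by Gaussian integration by parts.

Finally, let
\[
\rho_i=\E r_i=1+\frac{(Ad)_i}{m_i},\qquad\mu=\sum_iq_i\rho_i,\qquad F_1=\bar p\sum_iq_i(\rho_i-\mu)^2,\qquad\bar\omega=\frac1\nu+2\omega^\top d.
\]

\begin{lem}\label{lem:moments}
For every $\Sigma$,
\begin{equation}
F_1\asymp F,\qquad\varrho^2\lesssim\E N\lesssim F+\bar p.\label{eq:EN}
\end{equation}
If $\varrho\le1$, the following also hold.
\begin{enumerate}
\item[(i)] If $P=\sum_ic_ie_i^2$ with $|c_i|\lesssim q_i$, then $\Var P\lesssim\varrho^2$, $\E(\partial P)^2\lesssim\varrho F$ and $|\partial^2P|\lesssim F$.
\item[(ii)] $\E(2\hat W-\hat V/\nu)=\bar\omega=O(\varrho^2)$ and $\Var\hat V=2\bar\omega+O(F)$.
\item[(iii)] $\|N\|_{L^2}\lesssim\varrho$ and $\|\hat F\|_{L^2}\lesssim\zeta$. Both $\E\hat F$ and $\E\hat F(\pm z)$ equal $F_1+O(\varrho^3)$.
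\end{enumerate}
\end{lem}

\begin{proof}
By (\ref{eq:equiv}),
\begin{equation}
F_1\le\bar p\sum_iq_i(\rho_i-1)^2\lesssim F,\qquad F_1\gtrsim\bar p\sum_iq_i(\sigma_i^2-\mu)^2.\label{eq:rho}
\end{equation}
The normalization and Jensen's inequality give
\[
(1-\mu)^2\le\sum_ip_i(\sigma_i^2-\mu)^2\lesssim\sum_iq_i(\sigma_i^2-\mu)^2.
\]
Hence $F\lesssim F_1$. Next, $\mu\ge\sum_iq_im_i\sigma_i^2\gtrsim1$, while (\ref{eq:rho}) gives $\mu\lesssim1+(F/\bar p)^{1/2}$. Since $\E N=3(F_1+\bar p\mu^2)$ and $\bar p\gtrsim1/\nu$, we obtain (\ref{eq:EN}). For $\varrho\le1$ we also have $\bar p\mu\lesssim\varrho$.

(i) Using $(M\Delta M)^2\preceq M\Delta^2M$ and (\ref{eq:q}),
\begin{equation}
\sum_{i,j}q_iq_j(M\Delta M)_{ij}^2\lesssim\bar p\sum_iq_i(M\Delta^2M)_{ii}=\bar p\sum_j(Aq)_jd_j^2\lesssim F.\label{eq:MDM}
\end{equation}
Also $\|Q^{1/2}MQ^{1/2}\|_F^2\le\sum_iq_i^2\lesssim1/\nu$ and $\|g\|^2\le\sum_ip_id_i^2$. Therefore
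\begin{equation}
\|Q^{1/2}\Omega Q^{1/2}\|_F\lesssim\varrho,\qquad g^\top Qg\lesssim\bar p\|g\|^2\lesssim F.\label{eq:Om}
\end{equation}
With $D=\diag(c)$, the three quantities in (i) are $2\sum_{i,j}c_ic_j\Omega_{ij}^2$, $4g^\top D\Omega Dg$ and $2|g^\top Dg|$. Their bounds follow from (\ref{eq:Om}).

(ii) We have $\E\hat W=\sum_i\omega_i\sigma_i^2=1/\nu+\omega^\top d$, and
\[
(\omega^\top d)^2\le\frac1\nu\sum_i\omega_id_i^2\lesssim\frac F\nu\le\varrho^4.
\]
Moreover, $\Var\hat V=2\tr(B\Sigma B\Sigma)=2\bar\omega+2\sum_{i,j}b_ib_j(M\Delta M)_{ij}^2$. The last sum is $O(F)$ by (\ref{eq:MDM}).

(iii) For jointly normal variables,
\[
\operatorname{Cov}(e_i^4,e_j^4)=72\,\Omega_{ii}\Omega_{jj}\Omega_{ij}^2+24\,\Omega_{ij}^4\le96\,\Omega_{ii}\Omega_{jj}\Omega_{ij}^2.
\]
So $\Var N\lesssim\bar p^2\sum_{i,j}\rho_i\rho_jq_iq_j\Omega_{ij}^2$. The matrix $(q_iq_j\Omega_{ij}^2)$ is positive semidefinite. Split $\rho_i=1+(\rho_i-1)$. Use (\ref{eq:Om}) for the first part, and $\Omega_{ij}^2\le\rho_i\rho_j$ with (\ref{eq:rho}) for the second. This gives
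\[
(\Var N)^{1/2}\lesssim\bar p\varrho+\bar p\sum_iq_i|\rho_i-1|\rho_i\lesssim\bar p\varrho+(\bar pF)^{1/2}+F\lesssim\zeta.
\]
By (i) and (\ref{eq:hyper}), $\|\bar V-\mu\|_{L^4}\lesssim\varrho$. Hence the standard deviation of $\bar p\bar V^2$ is $O(\bar p\mu\varrho+\bar p\varrho^2)=O(\varrho^2)$. Also $\E\hat F=F_1-\bar p\Var\bar V=F_1+O(\varrho^3)$. This proves the claims about $\E\hat F$ and the two norms.

For $\E\hat F(\pm z)$ we use (\ref{eq:herm}). Note that $g_i^2\le\Omega_{ii}$, and that $q_i\Omega_{ii}\lesssim\varrho$ by (\ref{eq:Om}). Thus
\[
\E\partial^2N+\partial^4N\lesssim\bar p\sum_iq_i\Omega_{ii}g_i^2\lesssim\varrho F.
\]
By (i), we have $\bar p\,\E\partial^2(\bar V^2)\lesssim\bar p\varrho F+\bar p\mu F\lesssim\varrho F$ and $\bar p\,\partial^4(\bar V^2)\lesssim\bar pF^2$. All these terms are $O(\varrho^3)$.
\end{proof}

The next lemma contains the key cancellation. The error that heteroskedasticity causes in the rejection probability is of order $F$, with a constant free of $\Lambda$. The kurtosis term lowers that probability by a multiple of $\Lambda F$.

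\begin{lem}\label{lem:expand}
If $\Lambda\ge1$ and $\Lambda^3\varrho\le1$, then
\[
\Pr(S^2>R_0)=\alpha-\frac{\phi(z)}z\big(\Lambda F_1+\Lambda^3\nu^{-3/2}\big)+O\big(F+\Lambda^2\nu^{-3/2}\big).
\]
\end{lem}

\begin{proof}
Put $\xi=\hat V-1$ and $U=\kappa(2\hat W-\hat V/\nu)+\Lambda^3\nu^{-3/2}\hat V$. Since $\Lambda^3\nu^{-3/2}\le1/\nu\lesssim\bar p$, the coefficient of $e_i^2$ in $U$ is $O(\bar pq_i)$. Lemma \ref{lem:moments} therefore gives $\|U\|_{L^2}\lesssim\varrho^2$. Define two functions of $w$:
\[
s_1=|\xi|_*+|U|_*+\Lambda|\hat F|_*+|N|_*,\qquad s_2=|\partial\xi|_*+|U|_*+\Lambda|\hat F|_*.
\]
We have $\Lambda\zeta\le2\Lambda\varrho^{3/2}\le2\varrho$. By (\ref{eq:hyper}) and Lemma \ref{lem:moments}, for each fixed $j$,
\begin{equation}
\|s_1\|_{L^j}\lesssim\varrho,\qquad\|s_2\|_{L^j}\lesssim\Lambda\zeta.\label{eq:s}
\end{equation}

Let $\mathcal A$ be the event that $S^2>R_0$ or $|S|>z+1$. Its probability exceeds $\Pr(S^2>R_0)$ by at most $\Pr(R_0>(z+1)^2)$. That event requires $|\xi|+|U|+\Lambda|\hat F|+N$ to exceed a positive constant. By Markov's inequality for the third moment, its probability is $O(\varrho^3)$.

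Condition on $w$, and suppose first that $s_1$ is below a small constant. For $|x|\le z+1$ we then have $\hat V(x)>\sqrt{N(x)}$, and so
\[
Y(x):=R_0(x)-z^2=z^2\xi(x)+U(x)+\frac{\Lambda\hat F(x)}{1+\xi(x)}.
\]
On this interval $|Y|\lesssim s_1$ and $|Y'|\lesssim\min(s_1,s_2)$. Furthermore,
\[
Y=z^2\xi+U+\Lambda\hat F+O(s_1s_2),\qquad Y^2=z^4\xi^2+O(s_1s_2).
\]
Any root of $x^2=z^2+Y(x)$ in the interval lies within $O(s_1)$ of $z$ or $-z$. Near these points $x^2-Y(x)$ is strictly monotone. So there are exactly two roots $x_\pm$, and they satisfy $x_\pm^2=z^2+Y(\pm z)+O(s_1s_2)$. Consequently
\[
\Pr(\mathcal A\mid w)=\tfrac12G_0(x_+^2)+\tfrac12G_0(x_-^2).
\]
Since $G_0'(z^2)=-\phi(z)/z$ and $z^4G_0''(z^2)=\kappa\phi(z)/z$, Taylor's theorem gives
\begin{equation}
\Pr(\mathcal A\mid w)=\alpha-\frac{\phi(z)}{2z}\sum_{x=\pm z}\Big(z^2\xi(x)+U(x)+\Lambda\hat F(x)-\frac\kappa2\xi(x)^2\Big)+O(s_1s_2+s_1^3).\label{eq:cond}
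\end{equation}
If $s_1$ is not below the small constant, (\ref{eq:cond}) holds trivially, because every term is $O(s_1^3)$.

Now take expectations. At $x=\pm z$, formula (\ref{eq:herm}) and Lemma \ref{lem:moments} give
\begin{align*}
\E\xi(x)&=O(F),&\E U(x)&=\kappa\bar\omega+\Lambda^3\nu^{-3/2}+O(F),\\
\E\xi(x)^2&=2\bar\omega+O(F),&\E\hat F(x)&=F_1+O(\varrho^3).
\end{align*}
The terms in $\bar\omega$ cancel. By (\ref{eq:s}), the total remainder is $O(F+\Lambda\varrho\zeta)$. Finally,
\[
\Lambda\varrho\zeta=\Lambda\varrho^3+\Lambda\varrho^{3/2}F^{1/2}\le F+2\Lambda^2\varrho^3\lesssim F+\Lambda^2\nu^{-3/2},
\]
where the last step uses $\varrho^3\le2\nu^{-3/2}+2\varrho F$ and $\Lambda^2\varrho\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:test}(a)]
Suppose first that $\Lambda^3\varrho\le1$. Since $R\ge R_0$ and $F_1\gtrsim F$, Lemma \ref{lem:expand} gives
\[
\Pr(S^2>R)\le\alpha-(c\Lambda-C)\big(F+\Lambda^2\nu^{-3/2}\big)
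\]
with $c,C>0$ depending only on $\alpha$ and $h_0$. This is at most $\alpha$ for $\Lambda\ge C/c$.

Suppose next that $\Lambda^3\varrho>1$. Let $v=(\bar p\sum_iq_i\rho_i^2)^{1/2}=(\E N/3)^{1/2}$. By (\ref{eq:EN}), $v\gtrsim\Lambda^{-3}$. The Cauchy--Schwarz inequality gives
\[
\sqrt N\ge P:=\frac{\bar p}v\sum_iq_i\rho_ir_i.
\]
Here $P$ is a nonnegative Gaussian quadratic form with mean $v$, so $\E\exp(-tP)\le(1+2tv)^{-1/2}$ for $t>0$. Markov's inequality with $t=1/(2x)$ yields $\Pr(P\le x)\le2(x/v)^{1/2}$. Choose $x_0$ with $\Pr(S^2>x_0)=\alpha/2$. Then
\[
\Pr(S^2>R)\le\frac\alpha2+\Pr(\Lambda^4P\le x_0)\le\frac\alpha2+C'\Lambda^{-1/2},
\]
where $C'$ depends only on $\alpha$ and $h_0$. This is at most $\alpha$ for $\Lambda\ge(2C'/\alpha)^2$. The two cases cover every $\Sigma$.
\end{proof}

\section*{Appendix D: Power, Interval Length and Examples}

\begin{proof}[Proof of Theorem \ref{thm:test}(b) and (c)]
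We keep the notation of Appendix C, but constants may now depend on an upper bound for $\Lambda$, and on $L$. In (b) we have $F=0$ and $\varrho^2=\zeta=1/\nu$. In (c) the $d_i$ are bounded, so $\varrho^2\lesssim\bar p$.

Jensen's inequality gives $|\hat F|\le N$, so the kurtosis term in $R_0$ is at most $\Lambda\sqrt N$ in absolute value. Hence $R$ has bounded moments of each order. The claims are therefore trivial if $\Lambda^3\varrho>1$, and we assume $\Lambda^3\varrho\le1$.

Consider the event that $|\xi|+|U|+\Lambda|\hat F|+\Lambda^8N$ is below a small constant. By Lemma \ref{lem:moments} and (\ref{eq:hyper}), its complement has probability $O(\varrho^6)$. On the event,
\[
R=R_0=z^2+z^2\xi+U+\Lambda\hat F+O(|\hat F\xi|).
\]
Using the Cauchy--Schwarz inequality on the complement, we obtain
\begin{align*}
\E(R-z^2)&=\kappa\bar\omega+\Lambda F_1+O(\varrho\zeta),\\
\E(R-z^2)^2&=z^4\Var\hat V+O(\varrho\zeta),\\
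\E|R-z^2|^3&=O(\varrho^3).
\end{align*}
In (b) these are the relations (\ref{eq:mom}). The statistic $R$ is then independent of $S$, and its law does not depend on $\theta$. So (\ref{eq:conseq}) proves (b).

In (c) all three moments are $O(\bar p)$, and (\ref{eq:taylor}) gives $\E\sqrt R=z+O(\bar p)$. The claim about the rejection probability follows from Lemma \ref{lem:expand} and $\Pr(R\ne R_0)=O(\varrho^6)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:length}]
Theorem \ref{thm:test} provides an interval with the stated length. Conversely, let $\mathcal I$ be equivariant with coverage at least $1-\alpha$ for all $\Sigma$. Then $\psi=1\{0\notin\mathcal I\}$ is valid and invariant. By Fubini's theorem and equivariance, as in Pratt (1961), the expected length of $\mathcal I$ is
\[
\frac{2\sigma}{\|\tilde x\|}\int_0^\infty(1-\Pi_\psi(\delta))\,d\delta=\frac{2\sigma}{\|\tilde x\|}\Big(z+\int_0^\infty\big(\pi_\infty(\delta)-\Pi_\psi(\delta)\big)\,d\delta\Big).
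\]
The last integrand is nonnegative by the Neyman--Pearson lemma. Along any sequence of such intervals, Theorem \ref{thm:bound}(b) gives $\liminf\nu(\pi_\infty(\delta)-\Pi_\psi(\delta))\ge\ell(\delta)$ for each $\delta>0$. Fatou's lemma and $\int_0^\infty\ell(\delta)\,d\delta=z^3/4$ complete the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:order}(b)]
For $\Sigma=I$, the HC2 estimator is independent of $S$. It has mean one, variance $2/\nu_{BM}$ and, by (\ref{eq:hyper}), third absolute central moment $O(\nu_{BM}^{-3/2})$. Its product with $t_{\nu_{BM}}^2$ therefore satisfies (\ref{eq:mom}) with $\nu_{BM}$ in place of $\nu$, which gives the first claim.

If $\max_ih_i\to0$, then $\tilde n\to\infty$, because $1/\tilde n\le\bar p\le\max_ih_i$. By part (a), $\nu_*/\tilde n$ and $\nu_{BM}/\tilde n$ tend to one. The remaining claims follow from Theorem \ref{thm:test}(b) and from (\ref{eq:taylor}), applied to the product of the HC2 estimator with $t_{\tilde n-1}^2$.
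\end{proof}

\subsection*{Calculations for Table \ref{tab:ex}}

Consider a contrast of cell means. If cell $j$ has size $n_j\ge3$ and total partial leverage $P_j$, then $b_i=P_j/(n_j-1)$ on that cell. Hence HC2 is unbiased, and
\[
\frac1{\nu_*}=\frac1{\nu_{BM}}=\sum_j\frac{P_j^2}{n_j-1},\qquad\frac1{\tilde n}=\sum_j\frac{P_j^2}{n_j}.
\]
This gives the first two rows.

In the second design, let the variances be equal within one cell and tend to zero in all others. The HC2 t-statistic then converges to a Student variable with two degrees of freedom. A size-controlling constant critical value at the 5\% level must therefore be at least 4.30. The same comparison of interval lengths applies to HC0, HC1, HC3 and HC4, which are multiples of HC2 in this design.

In the third design, $p=(1,1,0)/(2J)$ for each unit. Up to $O(1/J)$ in operator norm, $A$ is block diagonal with blocks $I/3+\mathbf 1\mathbf 1^\top/9$, whose inverse is $3I-\mathbf 1\mathbf 1^\top/2$. Thus $1/\nu_*=1/J+O(J^{-2})$. Since the HC2 weights are $(3/2+O(1/J))p_i$, we also have $1/\nu_{BM}=5/(8J)+O(J^{-2})$.

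\end{document}
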